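\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
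\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks[3]

\begin{document}

\title[On shrinking targets in homogeneous spaces]{On shrinking targets
for translations on homogeneous spaces of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a non-compact simple Lie group, $\Gamma$ a lattice in $G$, and
$T$ the translation of $G/\Gamma$ by an element of $G$. For $\tau>0$ and
$z\in G/\Gamma$, we study the set $W_\tau$ of points whose $n$-th iterate
is within $e^{-\tau n}$ of $z$ for infinitely many $n$. For toral
endomorphisms, Hill and Velani gave a formula for the Hausdorff dimension
of such sets, and Hu--Persson--Wu--Zhang showed that it can fail. We prove
that on $G/\Gamma$ the formula is correct for every $G$, every lattice,
every translation and almost every $z$, leaving aside the one value of
$\tau$ at which it jumps. When all positive Lyapunov exponents of $T$ are
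equal, we determine exactly the centres $z$ for which it is correct; if
$G/\Gamma$ is compact, these are all centres. Examples show that the
hypotheses cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a metric space $X$ which preserves an ergodic Borel
probability measure. Almost every orbit then visits any ball of positive
measure infinitely often. The shrinking target problem of Hill and Velani
\cite{HV95} asks how many orbits still do so when the ball shrinks with
time. For $\tau>0$ and centres $z_n\in X$, put
\[
  E_n=T^{-n}B(z_n,e^{-\tau n}),\qquad W_\tau=\limsup_{n\to\infty}E_n .
\]
In the systems considered here $W_\tau$ is a null set, and a formula for
its Hausdorff dimension is a dynamical counterpart of the
Jarn\'{\i}k--Besicovitch theorem. Much is known for conformal systems, see
the survey \cite{HHL}.

The first non-conformal systems to consider are the algebraic ones. If $T$
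is an endomorphism of the $d$-dimensional torus with Lyapunov exponents
$l_1\le\dots\le l_d$, then $E_n$ is a union of ellipsoids with semi-axes
about $e^{-(\tau+l_j)n}$. Covering them as if they never came close to
themselves or to each other gives
\begin{equation}\label{eq:HV}
  \dimh W_\tau\le s_\tau:=\min_{k\,:\,\tau+l_k>0}\
  \frac{kl_k+\sum_{j>k}l_j}{\tau+l_k}.
\end{equation}
The expression $s_\tau$ goes back to Hill and Velani \cite{HV99}. Li,
Liao, Velani and Zorin \cite{LLVZ} found the dimension for diagonal
expanding maps, where it may be smaller than $s_\tau$. Hu, Persson, Wu and
Zhang \cite{HPWZ} proved equality in \eqref{eq:HV} for hyperbolic maps of
the two-dimensional torus, apart from one critical value of $\tau$, and
gave hyperbolic counterexamples in dimensions three and four. Further
bounds for expanding maps are due to Hu, Huang, Li and Wu \cite{HHLW}.

This paper concerns the other classical family of algebraic systems, the
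translations on a quotient $G/\Gamma$ of a simple Lie group by a lattice.
It contains the time-one maps of the frame flows of hyperbolic manifolds
and of the diagonal flows on spaces of lattices. The measure theory of
shrinking targets for these systems was developed by Sullivan \cite{Sul}
and by Kleinbock and Margulis \cite{KM99}, among others. The dimension
formulae known to us concern either targets at infinity \cite{Zheng,FZ} or
geodesic flows in negative curvature \cite{HP,GN}, where one can work on
the conformal boundary. We know of none for balls shrinking to a point of
$G/\Gamma$ when $G$ has higher rank.

We show that equality holds in \eqref{eq:HV} throughout this family, for
typical centres. Here $E_n$ is a single ellipsoid, exponentially long in
some directions and exponentially thin in others, and one has to show that
it does not pile up on itself at any scale. Exponential mixing gives this
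at coarse scales, and discreteness of $\Gamma$ gives it at very fine
scales, but the scale that decides the dimension can lie between the two
ranges. On the two-dimensional torus the corresponding estimate comes from
Liouville's inequality \cite{HPWZ}. Our lattices need not be arithmetic,
and we assume nothing about the size of their spectral gap.

\section{Results}

Throughout, $G$ is a connected non-compact Lie group of dimension $d$ with
finite centre and simple Lie algebra $\fg$, and $\Gamma$ is a lattice in
$G$. The space $X=G/\Gamma$ carries the invariant probability measure
$\mu$ and the distance induced by a right-invariant Riemannian metric on
$G$. We fix any $a\in G$ and put $T(x)=ax$. The Lyapunov exponents
$l_1\le\dots\le l_d$ are the logarithms of the moduli of the eigenvalues
of $\Ad a$. They satisfy $l_j=-l_{d+1-j}$. We define $s_\tau$ by the
formula in \eqref{eq:HV}.

\begin{theorem}\label{thm:main}
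Let $(g_n)$ be any sequence in $G$. For $\mu$-almost every $z$, the
following holds with $z_n=g_nz$. For all $\tau>0$ with $\tau\ne l_d$,
\[
  \dimh W_\tau=s_\tau=\min_{k\,:\,\tau+l_k>0}\
  \frac{kl_k+\sum_{j>k}l_j}{\tau+l_k}.
\]
If $\tau<l_d$, then $W_\tau$ belongs to the large intersection class
$\mathscr G^{s_\tau}$ of Section~\ref{sec:prelim}. The inequality
$\dimh W_\tau\le s_\tau$ holds for all centres and all $\tau>0$.
\end{theorem}

The choice $g_n=e$ gives a fixed centre. For $\tau>l_d$ we have
$s_\tau=0$, and $s_\tau$ jumps at $\tau=l_d$, as it does for the cat map
\cite{HPWZ}. Exceptional centres can exist even when $X$ is compact, see
Example~\ref{ex:SU}. For an important class of translations we can say
exactly which centres are exceptional.

\begin{theorem}\label{thm:every}
Suppose that the Lyapunov exponents take only the values $-l$, $0$ and
$l>0$, and that $l$ has multiplicity $m$. Consider the statement that
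\begin{equation}\label{eq:every}
  \dimh W_\tau=s_\tau=\min\Bigl\{\frac{dl}{\tau+l},\frac{ml}{\tau}\Bigr\}
  \quad\text{and}\quad W_\tau\in\mathscr G^{s_\tau}
\end{equation}
for all $0<\tau<l$.
\begin{enumerate}
\item[(i)] If $X$ is compact, then it holds for every sequence $(z_n)$.
\item[(ii)] For any $X$ and a fixed centre $z_n=z$, it holds if and only
if
\begin{equation}\label{eq:escape}
  \liminf_{j\to\infty}\frac{\dist(T^{-j}z,z)}{j}=0 .
\end{equation}
If \eqref{eq:escape} fails, then $W_\tau$ is empty for all $\tau<l$ close
to $l$.
\end{enumerate}
\end{theorem}

This covers all real hyperbolic frame flows, and the flows that govern
unweighted Diophantine approximation of matrices.

Behind both theorems is the fact that, on the exponential scale, every
neighbourhood of $E_n$ is as large as the shape of the ellipsoid and the
total volume of $X$ permit. Write $t_+=\max\{t,0\}$ and
\[
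  V_\tau(\sigma)=\sum_{j=1}^d\min\{\sigma,\tau+l_j\}.
\]

\begin{theorem}\label{thm:nbhd}
For almost every $z$ in the setting of Theorem~\ref{thm:main}, and for
every sequence $(z_n)$ in the setting of Theorem~\ref{thm:every}(i), we
have
\[
  \lim_{n\to\infty}-\frac1n\log
  \mu\{\,x:\dist(x,E_n)<e^{-\sigma n}\,\}=V_\tau(\sigma)_+
\]
for all $\sigma>0$ and $0<\tau<l_d$.
\end{theorem}

\begin{remark}
We do not determine the dimension at $\tau=l_d$, nor the exceptional
centres outside the class in Theorem~\ref{thm:every}.
Theorem~\ref{thm:main} is false for products of homogeneous spaces
(Example~\ref{ex:product}), and our method does not decide the case of
irreducible lattices in products of simple groups.
\end{remark}

Section~\ref{sec:prelim} collects preliminaries, and
Section~\ref{sec:upper} gives the upper bound. Two algebraic lemmas are
proved in Section~\ref{sec:algebra} and used in Section~\ref{sec:ball} for
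the main estimate, Proposition~\ref{prop:main}. The theorems are deduced
in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains
examples.

As in \cite{HPWZ}, the lower bound comes from estimating the mass that the
natural measure on $E_n$ gives to a ball. To obtain this estimate we let
both the radius of the ball and the translation vary, the latter in a
whole Cartan subspace. We show that from every pair of parameters there is
a direction, leading to larger radii, in which the excess over the desired
bound cannot decrease. Following such directions, we arrive at parameters
for which the bound is trivial. The existence of the direction is a
statement about root systems, and it rests on a theorem of Shi \cite{Shi}.

Several of the tools have been used before. Submodular inequalities for
covering numbers, the slicing of an ellipsoid into bodies with two
different side lengths, and the use of generic translates of a subspace
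appear in the work of B\'enard and He \cite{BH1,BH2}, B\'enard, He and
Zhang \cite{BHZ}, and Lin \cite{Lin} on effective equidistribution. The
proof of Lemma~\ref{lem:generic} uses Harder--Narasimhan filtrations and
the submodularity argument of \cite{ABRS}, and our averaging over scales
is in the spirit of \cite{HS}. We prove the versions that we need. What is
added here is the choice of direction, and an iteration that loses nothing
in the exponent.

\section{Hausdorff dimension and homogeneous spaces}\label{sec:prelim}

\subsection{Large intersections}

Falconer's class $\mathscr G^s$ \cite{Fal} consists of $G_\delta$ sets. It
is closed under countable intersections and under passing to larger
$G_\delta$ sets, it equals $\bigcap_{t<s}\mathscr G^t$, and its members
have dimension at least $s$ in every non-empty open set. We carry it from
the torus $\mathbb T^d$ to $X$ as follows. A set $F\subset X$ is in
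$\mathscr G^s$ if
$\iota(F\cap O)\cup(\mathbb T^d\setminus\iota(\overline O))$ is in
$\mathscr G^s$ whenever $O\subset X$ is open and $\iota$ is a
diffeomorphism from $\overline O$ onto a closed cube in $\mathbb T^d$
which maps $O$ onto its interior. The properties just listed are
inherited.

\begin{lemma}\label{lem:frostman}
Let $0<s\le d$, and let $\mu_n$ be measures carried by open sets
$E_n\subset X$ which converge weakly to $\mu$. Suppose that for every
compact $\Omega\subset X$ there is a $C$ such that
$\mu_n(B(x,r))\le Cr^s$ for all $x\in\Omega$, all $r>0$ and all large $n$.
Then $\limsup E_n\in\mathscr G^s$.
\end{lemma}

\begin{proof}
On $\mathbb T^d$, the conclusion holds for probability measures that
satisfy the same bound, provided that for every ball $B$ the lower and
upper limits of $\mu_n(B)$ are within a fixed factor of the volume of $B$.
This is \cite[Lemma~3.2]{HPWZ}, which derives from a lemma of Persson and
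Reeve \cite{PR}. Apply it to the normalisation of
$\iota_*(\mu_n|_O)+\mathrm{Leb}|_{\mathbb T^d\setminus\iota(\overline O)}$.
\end{proof}

\subsection{Notation}

The letter $C$ denotes constants independent of $n$, and $\asymp$ means
equality up to such constants. Let $B_r$ be the open ball of radius $r$
about $e\in G$. Then $B(x,r)=B_rx$ and
$gB_rg^{-1}\subset B_{r\|\Ad g\|}$.

By the Jordan decomposition, $a^{-1}=e^{\kappa_0}c$, where $\ad\kappa_0$
is diagonalisable with eigenvalues $-l_j$, the element $c$ centralises
$\kappa_0$, and the eigenvalues of $\Ad c$ have modulus one. In particular
$\|\Ad c^{\pm n}\|=e^{o(n)}$ and $\dist(c^n,e)=o(n)$. Hence
\begin{equation}\label{eq:sandwich}
  e^{n\kappa_0}B(c^nz_n,e^{-\tau n-o(n)})\subset E_n\subset
  e^{n\kappa_0}B(c^nz_n,e^{-\tau n+o(n)}).
\end{equation}
Choose a Cartan involution $\vartheta$ and a Cartan subspace $\fa$
containing $\kappa_0$. All right-invariant metrics are bi-Lipschitz
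equivalent, and \eqref{eq:sandwich} absorbs bounded factors. We may
therefore use the metric given by a multiple of the inner product
$-\mathrm{Kill}(\cdot,\vartheta\,\cdot)$, for which $\ad\kappa$ is
symmetric for all $\kappa\in\fa$. Let $\sB$ be the open unit ball of
$\fg$, and let $\sB_W=\sB\cap W$ for a subspace $W$. We take the multiple
so large that $\exp$ is a diffeomorphism on $10\sB$ and
$\exp(r\sB)\subset B_r\subset\exp(2r\sB)$ for $r\le5$.

The weight spaces of $\fa$ in $\fg$ are denoted by $\fg_\alpha$. Sums and
products of numbers indexed by the weights $\alpha$ include the zero
weight and count multiplicities, so they have $d$ terms. Note that
$\sum_\alpha\alpha=0$.

Fix a probability measure with smooth density and compact support in
$\sB$, and let $\chi_r$, $0<r\le1$, be its image under
$\xi\mapsto\exp(r\xi)$. In the total variation norm,
\begin{equation}\label{eq:bump}
  \|g\chi_r-\chi_r\|\le C\dist(g,e)/r,\qquad
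  \|g\chi_rg^{-1}-\chi_r\|\le C\dist(g,e).
\end{equation}

\subsection{Mixing}

We define $C^k$ norms on $X$ by means of the vector fields given by a
basis of $\fg$. The following theorem is standard. It combines the
spectral gap of $L^2(X)$ \cite[Lemma~3]{Bek} with the decay of matrix
coefficients, see \cite[Section~2.4]{KM96} and \cite[Section~3]{KM99}.

\begin{theorem}\label{thm:mixing}
There are $k\ge1$ and $0<\beta<1$ such that for all $g\in G$ and
$\varphi_1,\varphi_2\in C_c^\infty(X)$,
\[
  \Bigl|\int\varphi_1(gx)\varphi_2(x)\,\mathrm d\mu(x)
  -\mu(\varphi_1)\mu(\varphi_2)\Bigr|
  \le C\|\Ad g\|^{-\beta}\|\varphi_1\|_{C^k}\|\varphi_2\|_{C^k}.
\]
\end{theorem}

Fix $x_0\in X$. Let $\inj(x)$ be the supremum of those $r\le1$ for which
$g\mapsto gx$ is injective on $B_r$.

\begin{lemma}\label{lem:cusp}
We have $\inj(x)\ge e^{-C\dist(x,y)}\inj(y)$, and there is a $\beta'>0$
such that $\mu\{\inj<r\}\le Cr^{\beta'}$.
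\end{lemma}

\begin{proof}
The first claim follows from $\inj(gy)\ge\inj(y)/\|\Ad g^{-1}\|$. For the
second, it is now enough to show that $1-\mu(B(x_0,t))$ decays
exponentially in $t$. Apply Theorem~\ref{thm:mixing} to
$\varphi_1=\chi_1*1_{B(x_0,1)}$, $\varphi_2=\chi_1*1_{B(x_0,t+3)}$ and
$g=e^{tY}$, where $Y\in\fa$ is a unit vector. The norms are bounded, and
$\varphi_2(x)=1$ whenever $\varphi_1(gx)\ne0$. So the left side equals
$\mu(\varphi_1)\bigl(1-\mu(B(x_0,t+3))\bigr)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

The function
\[
  d\sigma-V_\tau(\sigma)=\sum_j(\sigma-\tau-l_j)_+
\]
is piecewise affine in $\sigma$ and non-negative at $0$. At the break
point $\sigma=\tau+l_k$ it equals
$\sum_{j<k}(l_k-l_j)=kl_k+\sum_{j>k}l_j$. After the last break point its
slope is $d$, and $d>dl_d/(\tau+l_d)\ge s_\tau$. Therefore
\begin{equation}\label{eq:stau}
  V_\tau(\sigma)_+\le(d-s_\tau)\sigma\quad\text{for all }\sigma>0,
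\end{equation}
and $V_\tau(\sigma)=(d-s_\tau)\sigma$ for some $\sigma>0$. Moreover,
$s_\tau$ is positive and continuous on $0<\tau<l_d$, since the numerator
in \eqref{eq:HV} is positive whenever $l_k>l_1$.

\begin{lemma}\label{lem:cover}
For all centres and all $\sigma,\tau>0$, the set $E_n$ is covered by
$e^{(d\sigma-V_\tau(\sigma))n+o(n)}$ balls of radius $2e^{-\sigma n}$.
Consequently $\dimh W_\tau\le s_\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, $E_n\subset e^{n\kappa_0}B_\rho y$ with $y\in X$
and $\rho=e^{-\tau n+o(n)}$. Put $r=e^{-\sigma n}$ and
$P=\exp(\rho\sB\cap re^{-n\ad\kappa_0}\sB)$. The Haar measure of $P$ is
comparable to $\prod_j\min\{\rho,re^{l_jn}\}$. Take a maximal family of
$h_i\in B_\rho$ such that the sets $Ph_i$ are disjoint. As they lie in
$B_{2\rho}$, their number is at most
\[
  C\prod_j\max\{1,\rho r^{-1}e^{-l_jn}\}
  =e^{(d\sigma-V_\tau(\sigma))n+o(n)} .
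\]
The sets $PPh_i$ cover $B_\rho$, and
$e^{n\kappa_0}PPh_iy\subset B(e^{n\kappa_0}h_iy,2r)$. Using these covers
for all large $n$, we get $\dimh W_\tau\le d-V_\tau(\sigma)/\sigma$, and
we choose $\sigma$ so that the right side is $s_\tau$.
\end{proof}

\section{Two algebraic lemmas}\label{sec:algebra}

In this section we fix $\kappa\in\fa$ and a real number $\theta$, and put
\[
  \fu=\bigoplus_{\alpha(\kappa)>0}\fg_\alpha,\qquad
  \fl=\bigoplus_{\alpha(\kappa)=0}\fg_\alpha,\qquad
  \fp=\fl\oplus\fu,\qquad
  \fn=\bigoplus_{\alpha(\kappa)>\theta}\fg_\alpha .
\]
We assume that $\fn\ne0$. The quotient $\fq=\fg/\fn$ is a $\fp$-module.
Let $\fz$ be the space of $\lambda\in\fa$ such that $\alpha(\lambda)=0$
whenever $\alpha(\kappa)=0$.

We will use the description of the dominant regions of the Shi
arrangement.

\begin{theorem}[Shi \cite{Shi}, see also \cite{CP}]\label{thm:shi}
Let $I$ be a set of positive roots of a complex semisimple Lie algebra.
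Suppose that $\gamma+\gamma'\in I$ whenever $\gamma\in I$, $\gamma'$ is a
positive root and $\gamma+\gamma'$ is a root. Then there is an element $H$
of the Cartan subalgebra such that $\gamma(H)>1$ for $\gamma\in I$, and
$0<\gamma(H)<1$ for all other positive roots $\gamma$.
\end{theorem}

The next lemma provides the direction in which we shall move.

\begin{lemma}\label{lem:direction}
There is a $\lambda\in\fz$, with all $\alpha(\lambda)$ rational, such that
\[
  \tr(1+\ad\lambda\mid F)\ge0
\]
for every $\fp$-submodule $F$ of $\fq$, with equality for $F=\fq$.
\end{lemma}

\begin{proof}
The Killing form identifies the dual of $\fq$ with
$\fv=\bigoplus_{\alpha(\kappa)\ge-\theta}\fg_\alpha$, and $\fv\ne\fg$. For
a $\fp$-submodule $\fw\subset\fv$ and $Y\in\fl$, write
$\tr_\fw(Y)=\tr(\ad Y\mid\fw)$. If $\fw$ is the annihilator of $F$, then
$\tr(1+\ad\lambda\mid\fq/F)=\dim\fw-\tr_\fw(\lambda)$. So we need
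\[
  \tr_\fw(\lambda)\ge\dim\fw\ \text{ for all }\fw,\qquad
  \tr_\fv(\lambda)=\dim\fv .
\]
These are finitely many distinct linear conditions with rational
coefficients, so it suffices to find a real solution. Consider the problem
of minimising $\tr_\fv$ on $\fz$ subject to the inequalities. By the
duality theorem of linear programming, the minimum exists and equals
$\dim\fv$ if the following holds for all finitely supported
$p_\fw\ge0$:
\begin{equation}\label{eq:dual}
  \sum_\fw p_\fw\tr_\fw=\tr_\fv\text{ on }\fz
  \quad\Longrightarrow\quad\sum_\fw p_\fw\dim\fw\le\dim\fv .
\end{equation}

Assume the identity on the left. The algebra $\fl$ is the sum of $\fz$, of
$[\fl,\fl]$ and of a central subalgebra that acts by skew-symmetric
operators. All the traces vanish on the last two, so the identity holds on
$\fl$. Now complexify, keeping the same letters for the modules. Choose a
Cartan subalgebra $\fh\subset\fl_{\mathbb C}$ containing $\fa$, and
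positive roots that are non-negative on $\kappa$. Each $\fw$ is invariant
under the Borel subalgebra, so it is the sum of $\fw\cap\fh$ and some root
spaces. We write $\gamma\in\fw$ if the root space of $\gamma$ is one of
them.

The algebra $\fg_{\mathbb C}$ is simple, or it is a sum of two simple
ideals on which $\ad\kappa$ has the same spectrum. Since $\fv\ne\fg$, it
follows that $\fv$ does not contain the lowest root of any simple ideal.

For a root $\gamma\in\fv$ put $e_\gamma=\sum_{\fw\ni\gamma}p_\fw-1$, and
put $e_\gamma=0$ for the other roots. Our identity says that
\begin{equation}\label{eq:balanced}
  \sum_\gamma e_\gamma\gamma=0 .
\end{equation}
By Borel invariance, $e_{\gamma+\gamma'}\ge e_\gamma$ if $\gamma\in\fv$,
$\gamma'>0$ and $\gamma+\gamma'$ is a root. Likewise
$e_\gamma\ge e_{-\gamma}$ if $\gamma>0$ and $-\gamma\in\fv$.

We claim that $e_{\gamma_0}\le0$ for every simple root $\gamma_0$. Suppose
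not, and let $H_0$ be the corresponding fundamental coweight. Every root
$\gamma$ with $\gamma(H_0)>0$ is reached from $\gamma_0$ by adding simple
roots, with all partial sums being roots. For such $\gamma$ we thus have
$e_\gamma>0$, and hence $e_\gamma\ge e_{-\gamma}$ whether or not
$-\gamma\in\fv$. The inequality is strict for the highest root of the
ideal containing $\gamma_0$, because its negative is not in $\fv$. So
$\sum e_\gamma\gamma(H_0)>0$, contrary to \eqref{eq:balanced}.

It follows that $I=\{\gamma:e_\gamma>0\}$ contains no negative root, since
it would then contain the negative of a simple root, and so that simple
root. Theorem~\ref{thm:shi} applies to $I$. For the resulting $H$ we have
$e_\gamma(\gamma(H)-1)\ge0$ for every root $\gamma$. By
\eqref{eq:balanced},
\[
  \sum_\gamma e_\gamma\le\sum_\gamma e_\gamma\gamma(H)=0 .
\]
This is the contribution of the root spaces to the inequality in
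\eqref{eq:dual}.

It remains to show that
$\sum p_\fw\dim(\fw\cap\fh)\le\dim(\fv\cap\fh)$. Either $\fv\cap\fh=0$,
and this is trivial, or $\fh\subset\fv$. A simple root that is not in
$\fw$ vanishes on $\fw\cap\fh$. Hence $\dim(\fw\cap\fh)$ is at most the
number of simple roots in $\fw$, and by the claim
\[
  \sum_\fw p_\fw\dim(\fw\cap\fh)
  \le\sum_{\gamma_0\text{ simple}}\ \sum_{\fw\ni\gamma_0}p_\fw\le\dim\fh .
  \qedhere
\]
\end{proof}

Fix such a $\lambda$. Choose positive integers $b$ and $M$ such that the
eigenvalues of
\begin{equation}\label{eq:S}
  S=M-b(1+\ad\lambda)
\end{equation}
are integers in $[0,2M]$. For $1\le j\le2M$, let $W_j\subset\fg$ be the
sum of the eigenspaces with eigenvalue at least $j$, and let
$\overline W_j$ be its image in $\fq$. These spaces are $\fl$-invariant.
For a $\fp$-submodule $F\subset\fq$, Lemma~\ref{lem:direction} gives
\begin{equation}\label{eq:semistable}
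  \sum_j\dim(F\cap\overline W_j)=\tr(S\mid F)\le M\dim F,
\end{equation}
with equality for $F=\fq$.

Let $\mathbb F$ be the field of real rational functions of the coordinates
of infinitely many variables $\xi_1,\xi_2,\ldots\in\fu$. The operators
$u_i=\exp(\ad\xi_i)$ are polynomial in $\xi_i$, so they act on
$\fq\otimes\mathbb F$. Let $\mathcal L$ be the set of all
$\mathbb F$-subspaces of $\fq\otimes\mathbb F$. We regard real subspaces
of $\fq$ as members of $\mathcal L$.

\begin{lemma}\label{lem:generic}
For every $\eps>0$ there are $N\ge1$, $\delta>0$ and a finite set
$\mathcal P\subset\mathcal L\times\mathcal L$, involving only
$\xi_1,\dots,\xi_N$, with the following property. If
$f\colon\mathcal L\to[-1,1]$ satisfies $|f(0)|\le\delta$ and
\[
  f(L\cap L')+f(L+L')\le f(L)+f(L')+\delta\quad
  \text{for }(L,L')\in\mathcal P,
\]
then $\sum_jf(u_i\overline W_j)>Mf(\fq)-\eps$ for some $i\le N$.
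\end{lemma}

\begin{proof}
For a real subspace $F\subset\fq$, let
\[
  \Delta(F)=\sum_j\min_{u\in\exp(\ad\fu)}\dim(F\cap u\overline W_j)
  -M\dim F .
\]
Each minimum is attained for almost every $u$. Hence
$\Delta(F\cap F')+\Delta(F+F')\ge\Delta(F)+\Delta(F')$, so the sum of two
maximisers of $\Delta$ is a maximiser. The function $\Delta$ is invariant
under $\exp(\ad\fu)$. It is also invariant under $\exp(\ad\fl)$, which
normalises $\exp(\ad\fu)$ and preserves each $\overline W_j$. So the
largest maximiser is a $\fp$-submodule, and \eqref{eq:semistable} gives
$\Delta\le0$.

Suppose that $F\in\mathcal L$ has a basis not involving $\xi_i$. Then
\begin{equation}\label{eq:Delta}
  \Delta_i(F):=\sum_j\dim(F\cap u_i\overline W_j)-M\dim F\le0 .
\end{equation}
Indeed, give generic real values first to the other variables and then to
$\xi_i$. This preserves all the dimensions, and we may use $\Delta\le0$.

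Since $[-1,1]^{\mathcal L}$ is compact, it suffices to show the following:
if $f(0)=0$ and $f$ satisfies the inequality with $\delta=0$ for all
pairs, then $\sum_jf(u_i\overline W_j)>Mf(\fq)-\eps$ for some $i$.

Let $\eta>0$. We construct a flag
$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_p=\fq$ in $\mathcal L$.
Given $F_{m-1}\ne\fq$, let
\[
  t_m=\inf_{F\supsetneq F_{m-1}}
  \frac{f(F)-f(F_{m-1})}{\dim(F/F_{m-1})},
\]
and choose $F_m$ with
$f(F_m)-f(F_{m-1})\le t_m\dim(F_m/F_{m-1})+\eta$. Then
$t_{m+1}\ge t_m-\eta$. For $W\in\mathcal L$, the inequality for the pair
$(W\cap F_m,F_{m-1})$ gives
\[
  f(W\cap F_m)-f(W\cap F_{m-1})
  \ge t_m\bigl(\dim(W\cap F_m)-\dim(W\cap F_{m-1})\bigr).
\]
Take $i$ such that the flag does not involve $\xi_i$, and sum over $m$ and
over $W=u_i\overline W_j$. As $\Delta_i(0)=\Delta_i(\fq)=0$, we obtain
\begin{align*}
  \sum_jf(u_i\overline W_j)-Mf(\fq)
  &\ge\sum_{m=1}^pt_m\bigl(\Delta_i(F_m)-\Delta_i(F_{m-1})\bigr)-Md\eta\\
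  &=\sum_{m=1}^{p-1}(t_m-t_{m+1})\Delta_i(F_m)-Md\eta .
\end{align*}
By \eqref{eq:Delta}, $-Md\le\Delta_i(F_m)\le0$. So the right side is at
least $-Md(d+1)\eta$, which exceeds $-\eps$ for small $\eta$.
\end{proof}

\section{The measure of a ball}\label{sec:ball}

Fix $\tau>0$, and let $n$ run through an infinite set of positive
integers. We consider points $y_n\in X$ and a closed set
$\mathcal A\subset\fa$ of one of two kinds.
\begin{enumerate}
\item[(A)] Each $y_n$ is random with distribution $\mu$, and
$\mathcal A=\fa$.
\item[(B)] There is an $\omega\in\fa$ such that $\ad\omega$ has
eigenvalues $-1,0,1$. The $y_n$ are not random, they satisfy
$\dist(e^{n\tau\omega}y_n,x_0)=o(n)$, and
$\mathcal A=\{v\omega:v\ge\tau\}$.
\end{enumerate}
In case (B) we have $\fz=\mathbb R\omega$ for every $\kappa\in\mathcal A$.
Indeed, order the restricted roots so that $\omega$ is dominant. The
highest root involves every simple root and takes the value $1$ on
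$\omega$, so only one simple root is non-zero on $\omega$.

Let $\rho=e^{-\tau n}$, and let $h_n$ have distribution $\chi_\rho$ and be
independent of $y_n$. For $\kappa\in\mathcal A$ put
\[
  \nu_\kappa=e^{n\kappa}(\chi_\rho*\delta_{y_n}),\qquad
  x_\kappa=e^{n\kappa}h_ny_n .
\]
Given $y_n$, the point $x_\kappa$ has distribution $\nu_\kappa$. We
suppress the dependence on $n$. By \eqref{eq:bump},
\begin{equation}\label{eq:invariance}
  \|\exp(\xi)\nu_\kappa-\nu_\kappa\|
  \le Ce^{\tau n}|e^{-n\ad\kappa}\xi|,\qquad\xi\in\fg .
\end{equation}

A sequence of events is \emph{negligible} if its probabilities decay
exponentially in $n$. For sequences of random variables, $Y\preceq Y'$
means that $\{Y>Y'+\eps\}$ is negligible for every $\eps>0$, and
$Y\approx Y'$ means that $Y\preceq Y'\preceq Y$. Finitely many such
relations may be added or chained. Let
\[
  V(\sigma,\kappa)=\sum_\alpha\min\{\sigma+\alpha(\kappa),\tau\},
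\]
so that $V(\sigma,\kappa_0)=V_\tau(\sigma)$. The aim of this section is
the following estimate.

\begin{proposition}\label{prop:main}
For all $\sigma>0$ and $\kappa\in\mathcal A$,
\[
  \frac1n\log\nu_\kappa\bigl(B(x_\kappa,e^{-\sigma n})\bigr)
  \preceq V(\sigma,\kappa)_+-d\sigma .
\]
\end{proposition}

\subsection{Coarse scales}

\begin{lemma}\label{lem:coarse}
Let $\kappa\in\mathcal A$.
\begin{enumerate}
\item[(i)] For every $\eps>0$, the event $\inj(x_\kappa)<e^{-\eps n}$ is
negligible.
\item[(ii)] If $\alpha(\kappa)>\tau$ for some weight $\alpha$, then there
is an $\eta>0$ such that
$\mathbb E|\nu_\kappa(\varphi)-\mu(\varphi)|
\le e^{-\eta n}\|\varphi\|_{C^k}$ for all large $n$ and all
$\varphi\in C_c^\infty(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (A), $x_\kappa$ has distribution $\mu$, and (i) follows from
Lemma~\ref{lem:cusp}. For (ii), take a unit vector $Y\in\fg_\alpha$, and
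put $L=e^{(\alpha(\kappa)-\tau)n/2}$ and
\[
  \tilde\varphi(x)=\frac1L\int_0^L\varphi(e^{tY}x)\,\mathrm dt
  -\mu(\varphi).
\]
By \eqref{eq:invariance},
$|\nu_\kappa(\varphi)-\mu(\varphi)|
\le\nu_\kappa(|\tilde\varphi|)+C\|\varphi\|_\infty/L$. The expectation of
$\nu_\kappa(|\tilde\varphi|)$ is at most $\|\tilde\varphi\|_{L^2(\mu)}$.
Since $\|\Ad e^{tY}\|\ge|t|/C$, Theorem~\ref{thm:mixing} bounds this by
$CL^{-\beta/2}\|\varphi\|_{C^k}$.

In case (B) we use Margulis' thickening argument, as in \cite{KM96}. Write
$\kappa=v\omega$ and $\nu_\kappa=g\nu_{\tau\omega}$, where
$g=e^{n(v-\tau)\omega}$. The measure $\nu_{\tau\omega}$ is carried by
$B(e^{n\tau\omega}y_n,1)$, where $\inj\ge e^{-o(n)}$. Let
$\delta=e^{-\eta'n}$ with $\eta'>0$. Then $\chi_\delta*\nu_{\tau\omega}$
has a density bounded by $C\delta^{-d}$, with $C^k$ norm at most
$C\delta^{-d-k}$.

Each element of $B_\delta$ is $\exp(\xi')\exp(\xi)$, with $\xi\in\fu$,
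$\xi'\in\bigoplus_{\alpha(\omega)\le0}\fg_\alpha$ and
$|\xi|,|\xi'|\le C\delta$. By \eqref{eq:invariance}, $\exp(\xi)$ moves
$\nu_{\tau\omega}$ by at most $C\delta$ in total variation, and
$g\exp(\xi')g^{-1}\in B_{C\delta}$. So $g(\chi_\delta*\nu_{\tau\omega})$
is within $C\delta$ of an average of translates of $\nu_\kappa$ by
elements of $B_{C\delta}$. With Lemma~\ref{lem:cusp} and
Theorem~\ref{thm:mixing}, this gives
\begin{align*}
  \nu_\kappa\{\inj<r\}&\le C\delta+C\delta^{-d}r^{\beta'},\\
  |\nu_\kappa(\varphi)-\mu(\varphi)|
  &\le C\bigl(\delta+\delta^{-d-k}e^{-\beta(v-\tau)n}\bigr)
  \|\varphi\|_{C^k}.
\end{align*}
Each claim follows by taking $\eta'$ small enough.
\end{proof}

\subsection{Densities in convex bodies}

By a \emph{body} we mean a bounded open convex set $Q=-Q$ in $\fg$, which
may depend on $n$. Write $|Q|$ for its volume and $Qx=\exp(Q)x$, and put
\[
  D_\kappa(Q)=\frac1n\log\frac{\nu_\kappa(Qx_\kappa)}{|Q|},\qquad
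  D_\kappa(\sigma)=D_\kappa(e^{-\sigma n}\sB).
\]
If $\kappa$ and $\kappa+\lambda$ are in $\mathcal A$, then directly from
the definitions
\begin{equation}\label{eq:change}
  D_{\kappa+\lambda}(Q)=D_\kappa(e^{-n\ad\lambda}Q).
\end{equation}
Call $Q$ \emph{$\sigma$-admissible} if
$C^{-1}e^{-5\sigma n/4}\sB\subset Q\subset Ce^{-3\sigma n/4}\sB$. If $\xi$
and $\xi'$ lie in such bodies, then
\begin{equation}\label{eq:BCH}
  \exp(\xi)\exp(\xi')=\exp\bigl(\xi+\xi'+O(e^{-3\sigma n/2})\bigr).
\end{equation}
The error lies in $o(1)Q$ for every $\sigma$-admissible $Q$.

\begin{lemma}\label{lem:local}
Let $\sigma>0$ and $\kappa\in\mathcal A$, and write $D=D_\kappa$. The
following hold for $\sigma$-admissible bodies, and the probability bounds
in (a) and (b) are uniform in the bodies.
\begin{enumerate}
\item[(a)] $D(Q')\preceq D(Q)+\frac1n\log(|Q+Q'|/|Q'|)$.
\item[(b)] $D(Q)+D(Q')\preceq D(Q\cap Q')+D(Q+Q')$.
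\item[(c)] Let $\fn$ be a sum of weight spaces with
$\sigma+\alpha(\kappa)>\tau$. If $r\le r'\le e^{-\sigma n}$, then
$D(r\sB)\preceq D(r\sB+r'\sB_\fn)$.
\item[(d)] In case (B), assume that $\kappa\ne\tau\omega$. Let $u$ be a
random element of $\exp(\sB_\fu)$, independent of $(y_n,h_n)$. If
$0\preceq\sum c_iD(\Ad(u)Q_i)$ for finitely many constants $c_i$ and
bodies $Q_i$, then $0\preceq\sum c_iD(Q_i)$.
\end{enumerate}
\end{lemma}

In particular, (a) shows that $D(Q')\preceq D(Q)+dt$ if
$Q\subset Ce^{tn}Q'$ with $t\ge0$. Bodies that contain each other up to
bounded factors therefore have $D(Q)\approx D(Q')$.

\begin{proof}
Write $\nu=\nu_\kappa$. For every finite measure $\nu'$ we claim that
\begin{equation}\label{eq:transport}
  \int\frac{\nu'(Q'x)}{\nu(Qx)}\,\mathrm d\nu(x)
  =\int\!\!\int_{Q'y}\frac{\mathrm d\nu(x)}{\nu(Qx)}\,\mathrm d\nu'(y)
  \le C\frac{|Q+Q'|}{|Q|}\,\nu'(X).
\end{equation}
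Indeed, $Q'$ is covered by at most $C|Q+Q'|/|Q|$ sets $\xi+\frac14Q$ with
$\xi\in Q'$. By \eqref{eq:BCH}, the set $\exp(\xi+\frac14Q)y$ is contained
in $Qx$ for each of its points $x$. So it contributes at most $1$ to the
inner integral.

Taking $\nu'=\nu$ and using Markov's inequality, we get (a). Applying
\eqref{eq:transport} to $|\nu-\nu'|$, we see that if $\|\nu-\nu'\|$ is
exponentially small, then
\begin{equation}\label{eq:stable}
  \tfrac12\nu(Qx_\kappa)\le\nu'(Qx_\kappa)\le2\nu(Qx_\kappa)
\end{equation}
outside a negligible event. Let $X_0=\{\inj\ge e^{-\sigma n/2}\}$. By
Lemma~\ref{lem:coarse}, the event $x_\kappa\notin X_0$ is negligible.

(b) Put $P=Q\cap Q'$ and $R=Q+Q'$. We have $|Q||Q'|\asymp|P||R|$, as one
sees by replacing $Q$ and $Q'$ by their John ellipsoids and diagonalising
these simultaneously. By (a) and Markov's inequality, it suffices to prove
that
\[
  \int_{X_0}\frac{\nu(Qx)\,\nu(Q'x)}{\nu((3P)x)\,\nu((4R)x)}
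  \,\mathrm d\nu(x)\le1 .
\]
Write the numerator as an integral over $y\in Qx$ and $y'\in Q'x$, and
integrate first over $x\in Z=X_0\cap Qy\cap Q'y'$. If $Z\ne\emptyset$,
then $y'\in(2R)y$. For $x\in Z$ we have $(2R)y\subset(4R)x$ and
$Z\subset(3Q)x\cap(3Q')x=(3P)x$, where the equality uses $x\in X_0$. Thus
the integral over $Z$ is at most $1/\nu((2R)y)$. Integrating over
$y'\in(2R)y$ and then over $y$ gives at most $1$.

(c) Put $Q=r\sB$ and $Q'=r\sB+r'\sB_\fn$. Let $\nu'$ be the average of
$\exp(\xi)\nu$ over $\xi\in r'\sB_\fn$. By \eqref{eq:invariance},
$\|\nu-\nu'\|$ is exponentially small. Let $x\in X_0$ and $y\in X$. The
relation $\exp(\xi)y\in Qx$ forces $y\in(2Q')x$, and it determines $\xi$
up to $O(r)$. Therefore
\[
  \nu'(Qx)\le C(r/r')^{\dim\fn}\nu((2Q')x)
  \asymp\frac{|Q|}{|Q'|}\,\nu((2Q')x).
\]
Now use \eqref{eq:stable} and (a).

(d) Condition on $u$. All the following bounds are uniform in $u$. The
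element $u'=e^{-n\kappa}ue^{n\kappa}$ is exponentially close to $e$. In
case (A), let $\nu'$ be defined like $\nu$ with $u'y_n$ in place of $y_n$.
In case (B), let $\nu'=\nu$. In both cases $\nu'$ has the same law as
$\nu$, and $\|u\nu-\nu'\|$ is exponentially small. This follows from the
second inequality in \eqref{eq:bump} in case (A), and from
\eqref{eq:invariance} in case (B).

We can thus choose a point $x'$ with conditional distribution $\nu'$ which
equals $ux_\kappa$ outside a negligible event. When they are equal,
$\nu'((\Ad(u)Q_i)x')=(u^{-1}\nu')(Q_ix_\kappa)$. By \eqref{eq:stable},
this is within a factor $2$ of $\nu(Q_ix_\kappa)$ outside a negligible
event. Since $(\nu',x')$ has the law of $(\nu,x_\kappa)$ and
$|\Ad(u)Q_i|=|Q_i|$, the claim follows.
\end{proof}

\subsection{A monotonicity lemma}

\begin{lemma}\label{lem:monotone}
Let $\sigma>0$ and $\kappa\in\mathcal A$, with $\kappa\ne\tau\omega$ in
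case (B). Use the notation of Section~\ref{sec:algebra} with
$\theta=\tau-\sigma$, assume that $\fn\ne0$, and let $\lambda$ be given by
Lemma~\ref{lem:direction}. Then for all small $t>0$,
\[
  D_\kappa(\sigma)\preceq D_{\kappa-t\lambda}(\sigma-t)
  \quad\text{and}\quad
  V(\sigma-t,\kappa-t\lambda)\le V(\sigma,\kappa).
\]
\end{lemma}

\begin{proof}
The second inequality holds because $\tr(1+\ad\lambda\mid\fq)=0$:
\[
  V(\sigma-t,\kappa-t\lambda)
  \le\tau\dim\fn+\tr\bigl(\sigma-t+\ad(\kappa-t\lambda)\mid\fq\bigr)
  =V(\sigma,\kappa).
\]

Take $t$ so small that every point $(\sigma',\kappa')$ of the segment from
$(\sigma-t,\kappa-t\lambda)$ to $(\sigma,\kappa)$ has the following
properties: $\sigma'>0$, the weights of $\fn$ satisfy
$\sigma'+\alpha(\kappa')>\tau$, every $\alpha(\kappa')$ has the same sign
as $\alpha(\kappa)$, and in case (B),
$\kappa'\in\mathcal A\setminus\{\tau\omega\}$. This is possible since
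$\lambda\in\fz$. In particular $\fu$ does not change along the segment.

Fix an integer $J\ge1$, a small $\ell>0$ and a point $(\sigma',\kappa')$
of the segment. Write $D=D_{\kappa'}$. For a subspace $W\subset\fg$, put
\begin{gather*}
  Q_s(W)=e^{-sn}(\sB+e^{\ell n}\sB_W),\\
  f_s(W)=D(s)-D(Q_s(W)),\qquad
  f(W)=\frac1J\sum_{i=1}^Jf_{\sigma'+i\ell}(W).
\end{gather*}
We only use values of $s$ within $(J+M)\ell$ of $\sigma'$. We take
$\ell<1/d$ so small, in terms of $J$, $M$ and $\sigma-t$, that all bodies
below are $\sigma'$-admissible. By Lemma~\ref{lem:local}(a) and (c),
\begin{equation}\label{eq:fbounds}
  0\preceq f_s(W)\preceq d\ell,\qquad f(\fn)\approx0 .
\end{equation}

Suppose that $W$ and $W'$ are spanned by subsets of the columns of an
invertible matrix $A$. Comparing with coordinate boxes in this basis, we
see that $Q_s(W)\cap Q_s(W')$ and $Q_s(W\cap W')$ contain each other up to
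the factor $C\|A\|\|A^{-1}\|$. The same is true of $Q_s(W)+Q_s(W')$ and
$Q_s(W+W')$. So Lemma~\ref{lem:local}(a) and (b) give
\begin{equation}\label{eq:submodular}
  f(W\cap W')+f(W+W')\preceq f(W)+f(W').
\end{equation}
This holds for fixed subspaces. It also holds for random subspaces
independent of $(y_n,h_n)$, provided that
$\frac1n\log\|A^{\pm1}\|\preceq0$.

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{eq:key}
  Mf(\fg)\preceq\sum_{j=1}^{2M}f(W_j).
\end{equation}
Identify the subspaces of $\fq$ with the subspaces of $\fg$ that contain
$\fn$. Given $\eps>0$, take $N$, $\delta$ and $\mathcal P$ from
Lemma~\ref{lem:generic}. Let $\xi_1,\dots,\xi_N$ be uniformly distributed
in $\sB_\fu$, independent of each other and of $(y_n,h_n)$. Only finitely
many members of $\mathcal L$ occur in the hypotheses and the conclusion of
that lemma. Almost surely they specialise to real subspaces, on which we
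can evaluate $f$.

For $(L,L')\in\mathcal P$, choose a basis of $\fq\otimes\mathbb F$ that
contains bases of $L$ and $L'$. Lift it and add a basis of $\fn$. The
resulting matrix $A$ and its inverse have entries that are fixed rational
functions of $\xi_1,\dots,\xi_N$. The probability that a fixed non-zero
polynomial has modulus less than $r$ is bounded by a constant times a
positive power of $r$. Hence $\frac1n\log\|A^{\pm1}\|\preceq0$. By
\eqref{eq:fbounds} and \eqref{eq:submodular}, the hypotheses of
Lemma~\ref{lem:generic} hold outside a negligible event. So the
intersection of the events
\[
  \mathcal E_i=\Bigl\{\sum_jf(u_iW_j+\fn)\le Mf(\fg)-\eps\Bigr\},
  \qquad1\le i\le N,
\]
is negligible. Given $(y_n,h_n)$, these events are independent and equally
likely. By Jensen's inequality,
$\mathbb P(\mathcal E_1)^N\le\mathbb P(\bigcap_i\mathcal E_i)$. Thus
$\mathcal E_1$ is negligible, and we have shown that
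$Mf(\fg)\preceq\sum_jf(u_1W_j+\fn)$.

For every $W$, the bodies $Q_s(u_1W)$ and $u_1Q_s(W)$ contain each other
up to bounded factors. Since $u_1\fn=\fn$, Lemma~\ref{lem:local}(a) and
(d) give $Mf(\fg)\preceq\sum_jf(W_j+\fn)$. Finally,
$f(W_j+\fn)\preceq f(W_j)$ by \eqref{eq:fbounds} and
\eqref{eq:submodular}. This proves \eqref{eq:key}.

\smallskip
\emph{Step 2. A short move along the segment.}
Suppose that $(\sigma'',\kappa'')=(\sigma'+b\ell,\kappa'+b\ell\lambda)$ is
also on the segment. Let $K_j=e^{\ell n\min\{S,j\}}\sB$, where the minimum
is applied to the eigenvalues of $S$. Thus $K_0=\sB$, and by \eqref{eq:S}
and \eqref{eq:change},
\[
  D_{\kappa''}(s+b\ell)=D\bigl(e^{-(s+M\ell)n}K_{2M}\bigr).
\]
Up to bounded factors, the intersection of $K_j$ and $e^{(j-1)\ell n}\sB$
is $K_{j-1}$, and their sum is
$e^{(j-1)\ell n}(\sB+e^{\ell n}\sB_{W_j})$. With $s'=s+M\ell$,
Lemma~\ref{lem:local}(b) therefore gives
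\[
  D(e^{-s'n}K_j)\preceq D(e^{-s'n}K_{j-1})-f_{s'-(j-1)\ell}(W_j).
\]
We add these relations. Since $f_s(\fg)\approx D(s)-D(s-\ell)$, we obtain
\[
  D_{\kappa''}(s+b\ell)\preceq D(s)+\sum_{j=1}^Mf_{s+j\ell}(\fg)
  -\sum_{j=1}^{2M}f_{s+(M-j+1)\ell}(W_j).
\]
Now average over $s=\sigma'+i\ell$, $1\le i\le J$. Each of the $3M$ terms
in the two sums becomes an average like the one defining $f$, with the
range of $i$ shifted by at most $M$. By \eqref{eq:fbounds}, undoing the
shift costs at most $Md\ell/J$. Write
$\overline D_\kappa(\sigma)=\frac1J\sum_{i=1}^JD_\kappa(\sigma+i\ell)$.
Then \eqref{eq:key} yields
\begin{equation}\label{eq:step}
  \overline D_{\kappa''}(\sigma'')\preceq\overline D_{\kappa'}(\sigma')
  +3M^2d\ell/J .
\end{equation}

\smallskip
\emph{Step 3. Iteration.}
Choose $\ell$ so that $t/(b\ell)$ is an integer, and apply \eqref{eq:step}
this many times. By Lemma~\ref{lem:local}(a), we have
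$D\preceq\overline D\preceq D+dJ\ell$ at both ends of the segment. Hence
\[
  D_\kappa(\sigma)\preceq D_{\kappa-t\lambda}(\sigma-t)
  +\frac{3M^2dt}{bJ}+dJ\ell .
\]
The last two terms are as small as we like if we take first $J$ large and
then $\ell$ small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $\Phi(\sigma,\kappa)$ be the least constant $\Phi\ge0$ such that
$D_\kappa(\sigma)\preceq\Phi$. Since $B_r\subset\exp(2r\sB)$, it suffices
by Lemma~\ref{lem:local}(a) to show that $\Phi\le V_+$. We have
$\Phi(\sigma,\kappa)\le d\sigma$, because $\nu_\kappa$ is a probability
measure. By \eqref{eq:change} and Lemma~\ref{lem:local}(a), $\Phi$ is
locally Lipschitz on $(0,\infty)\times\mathcal A$.

We first treat $\kappa=\tau\omega$ in case (B). Put $y=e^{n\kappa}y_n$,
$r=e^{-\sigma n}$ and $K=\rho e^{n\ad\kappa}\sB\subset\sB$. The measure
$\nu_\kappa$ is the image under $g\mapsto gy$ of a measure on $\exp K$
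with density at most $C\rho^{-d}$. For any $x$, there are at most
$C\inj(y)^{-d}=e^{o(n)}$ elements $g\in B_2$ with $gy=x$. The
corresponding sets $\exp(K)\cap B_rg$ cover the preimage of $B(x,r)$. Each
of them lies in a right translate of
$\exp(K)^2\cap B_{2r}\subset\exp(4K\cap4r\sB)$. Therefore
\[
  \nu_\kappa(B(x,r))
  \le e^{o(n)}\rho^{-d}\prod_\alpha\min\{\rho e^{n\alpha(\kappa)},r\}
  =r^de^{V(\sigma,\kappa)n+o(n)},
\]
as required.

Suppose now that $\Phi-V_+$ takes a value $\eta>0$ at some point
$(\sigma_1,\kappa_1)$. Only finitely many pairs $(\fp,\fn)$ arise in
Section~\ref{sec:algebra}. Fix a $\lambda$ for each of them, and let
$\Lambda$ be the largest of their norms. Consider the set of
$(\sigma,\kappa)\in(0,\sigma_1]\times\mathcal A$ with
\[
  |\kappa-\kappa_1|\le\Lambda(\sigma_1-\sigma)\quad\text{and}\quad
  \Phi(\sigma,\kappa)-V(\sigma,\kappa)_+\ge\eta .
\]
It is not empty, and it is compact since $\sigma\ge\eta/d$ on it. Take a
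point $(\sigma,\kappa)$ of this set with least $\sigma$. In case (B) we
have $\kappa\ne\tau\omega$, by the previous paragraph. Also
$\fn=\bigoplus_{\alpha(\kappa)>\tau-\sigma}\fg_\alpha$ is non-zero, since
otherwise $V(\sigma,\kappa)=d\sigma$. By Lemma~\ref{lem:monotone}, the
point $(\sigma-t,\kappa-t\lambda)$ belongs to the set for small $t>0$.
This contradicts the choice of $\sigma$. \qed

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:every}
and~\ref{thm:nbhd}}\label{sec:proofs}

Let $0<\tau'<l_d$. We apply Section~\ref{sec:ball} with $\tau'$ in place
of $\tau$, with $y_n=c^nz_n$ and with $\kappa=\kappa_0$. Write $\nu_n$ for
the measure $\nu_{\kappa_0}$, and put
\[
  E_n'=e^{n\kappa_0}B(y_n,2e^{-\tau'n}).
\]
By \eqref{eq:sandwich}, for every $\tau<\tau'$ we have $E_n'\subset E_n$
for all large $n$.

\begin{lemma}\label{lem:lower}
Suppose that the points $y_n$ are as in case (A), or as in case (B) with
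$\omega=\kappa_0/l_d$. Then almost surely
$\limsup E_n'\in\mathscr G^{s_{\tau'}}$.
\end{lemma}

\begin{proof}
Fix $0<s<s_{\tau'}$. We verify the hypotheses of Lemma~\ref{lem:frostman}.
By Lemma~\ref{lem:coarse}(ii) and the Borel--Cantelli lemma, almost surely
$\nu_n\to\mu$ weakly.

With $\eta$ as in Lemma~\ref{lem:coarse}(ii), let
$0<\sigma_0<\eta/(2d+k)$, and let $\Omega\subset X$ be compact. For each
dyadic $r\in[e^{-\sigma_0n},1]$, take an $r$-net of $\Omega$ with at most
$Cr^{-d}$ points $w$, and let $\varphi=\chi_r*1_{B(w,3r)}$. Then
$\varphi=1$ on $B(w,2r)$, $\mu(\varphi)\le Cr^d$ and
$\|\varphi\|_{C^k}\le Cr^{-k}$. The probability that
$\nu_n(\varphi)>\mu(\varphi)+r^d$ for at least one of these functions is
at most $Ce^{((2d+k)\sigma_0-\eta)n}$. So almost surely, for every compact
$\Omega$ and all large $n$,
\begin{equation}\label{eq:large}
  \nu_n(B(x,r))\le Cr^d\quad
  \text{for }x\in\Omega\text{ and }2r\ge e^{-\sigma_0n}.
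\end{equation}

Let $\eps=(s_{\tau'}-s)\sigma_0/(1+s)$ and $\sigma_i=\sigma_0+i\eps$, so
that $s\sigma_{i+1}\le s_{\tau'}\sigma_i-\eps$. Choose $p$ with
$\sigma_p>\tau'+l_d$, and put $r_n=e^{-\sigma_pn}$. Let $Z_n$ be the set
of $x$ such that
\[
  \nu_n(B(x,e^{-\sigma_in}))\le e^{-s\sigma_{i+1}n}\quad
  \text{for }0\le i<p .
\]
By Proposition~\ref{prop:main} and \eqref{eq:stau}, the expectation of
$\nu_n(X\setminus Z_n)$ decays exponentially. Hence almost surely
$\nu_n(Z_n)\to1$.

Suppose that $e^{-\sigma_{i+1}n}<2r\le e^{-\sigma_in}$ with $0\le i<p$. A
ball of radius $r$ that meets $Z_n$ lies in $B(x,e^{-\sigma_in})$ for some
$x\in Z_n$, so its $\nu_n$-measure is at most $(2r)^s$. Together with
\eqref{eq:large}, this gives $\nu_n(Z_n\cap B(x,r))\le Cr^s$ for all
$r\ge r_n$, uniformly for $x$ in compact sets.

Now let $\mu_n=\chi_{r_n}*(\nu_n|_{Z_n})$. It is carried by $E_n'$, since
$r_ne^{l_dn}\le e^{-\tau'n}$, and it converges weakly to $\mu$. On compact
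sets we have $\mu_n(B(x,r))\le Cr^s$ for $r\ge r_n$. The density of
$\mu_n$ there is at most $Cr_n^{s-d}$, so the same bound holds for
$r<r_n$. By Lemma~\ref{lem:frostman}, $\limsup E_n'\in\mathscr G^s$. Let
$s$ tend to $s_{\tau'}$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:cover}. It settles the range
$\tau>l_d$, where $s_\tau=0$. If $z$ has distribution $\mu$, then so does
$y_n=c^ng_nz$, and we are in case (A). For almost every $z$, the
conclusion of Lemma~\ref{lem:lower} holds for all rational
$\tau'\in(0,l_d)$. For such a $z$ and any $0<\tau<l_d$, we get
$W_\tau\in\mathscr G^{s_{\tau'}}$ for all rational $\tau'\in(\tau,l_d)$.
By the continuity of $s_\tau$, we have $W_\tau\in\mathscr G^{s_\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
The two expressions in the minimum in \eqref{eq:every} are the terms of
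\eqref{eq:HV} with $l_k=l$ and $l_k=0$. Put $\omega=\kappa_0/l$, and let
$\tau<\tau'<l$. If $X$ is compact, then we are in case (B) for all
centres.

Suppose instead that $z_n=z$ and that \eqref{eq:escape} holds. Let $j$ run
through a sequence along which $\dist(T^{-j}z,z)=o(j)$, and let
$n=\lfloor jl/\tau'\rfloor$. The point $e^{n\tau'\omega}c^nz$ is within
$o(n)$ of $T^{-j}z=e^{j\kappa_0}c^jz$. So along these $n$ we are again in
case (B). In both situations Lemma~\ref{lem:lower} gives
$W_\tau\in\mathscr G^{s_{\tau'}}$, and we let $\tau'$ tend to $\tau$. With
Lemma~\ref{lem:cover}, this proves \eqref{eq:every}.

Finally, suppose that the lower limit in \eqref{eq:escape} is $\eta>0$,
and let $j=\lfloor n\tau/l\rfloor$. The set $T^{-j}B(z,e^{-\tau n})$ is
contained in $c^jB(e^{j\kappa_0}z,C)$, so all its points are within $o(n)$
of $T^{-j}z$. Each further application of $T^{-1}$ moves a point by at
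most $\dist(a,e)$. Hence
\[
  \dist(E_n,z)\ge\Bigl(\frac{\eta\tau}l
  -\Bigl(1-\frac\tau l\Bigr)\dist(a,e)\Bigr)n-o(n).
\]
For $\tau$ close to $l$ this tends to infinity, and $W_\tau$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nbhd}]
Let $r=e^{-\sigma n}$. By Lemma~\ref{lem:cover}, and since $\mu(X)=1$, the
$r$-neighbourhood of $E_n$ has measure at most
$e^{-V_\tau(\sigma)_+n+o(n)}$.

For the reverse inequality, let $\sigma$, $\tau'$ and $\eps>0$ be
rational. Consider the set of $x\in E_n'$ with $\inj(x)\ge r$ and
$\nu_n(B(x,r))\le r^de^{(V_{\tau'}(\sigma)_++\eps)n}$. By
Proposition~\ref{prop:main} and Lemma~\ref{lem:coarse}(i), almost surely
its $\nu_n$-measure is at least $\frac12$ for all large $n$. A maximal
$r$-separated subset then has at least
$\frac12r^{-d}e^{-(V_{\tau'}(\sigma)_++\eps)n}$ points. The balls of
radius $r/2$ about these points are disjoint, have measure comparable to
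$r^d$, and lie in the $r$-neighbourhood of $E_n'$. The theorem follows,
because the neighbourhoods are monotone in $\sigma$ and $\tau$, and
$V_\tau(\sigma)$ is continuous.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $T$ be the time-one map of the geodesic flow on the unit tangent
bundle of a closed oriented hyperbolic surface. The exponents are
$-1,0,1$. By Theorem~\ref{thm:every}, for every sequence of centres,
\[
  \dimh W_\tau=\min\Bigl\{\frac3{1+\tau},\frac1\tau\Bigr\},
  \qquad0<\tau<1 .
\]

Next let $X$ be the space of unimodular lattices in $\mathbb R^{p+q}$, and
let $a=\operatorname{diag}(e^{1/p}I_p,e^{-1/q}I_q)$. Here $l=1/p+1/q$ and
$m=pq$. Condition \eqref{eq:escape} says that the length of the shortest
vector of $a^{-j}z$ does not tend to zero exponentially fast. For every
such lattice $z$,
\[
  \dimh W_\tau=\min\Bigl\{\frac{((p+q)^2-1)\,l}{\tau+l},
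  \frac{p+q}\tau\Bigr\},\qquad0<\tau<l .
\]
For $z=\mathbb Z^{p+q}$, the set $W_\tau$ is empty when $\tau$ is close
to $l$.
\end{example}

\begin{example}\label{ex:SU}
The exponents $-2,-1,-1,0,0,1,1,2$ occur for
$a=\operatorname{diag}(e,1,e^{-1})$ in $\mathrm{SL}_3(\mathbb R)$, and
also in $\mathrm{SU}(2,1)$. For any lattice in either group and almost
every centre, Theorem~\ref{thm:main} gives
\[
  \dimh W_\tau=
  \begin{cases}
    16/(\tau+2), & 0<\tau\le2/7,\\
    9/(\tau+1), & 2/7\le\tau\le4/5,\\
    4/\tau, & 4/5\le\tau\le4/3,\\
    1/(\tau-1), & 4/3\le\tau<2,\\
    0, & \tau>2 .
  \end{cases}
\]

Realise $G=\mathrm{SU}(2,1)$ by the form
$|w_1|^2+|w_2|^2-\sqrt2\,|w_3|^2$. Let $\Gamma$ consist of the matrices
with entries in $\mathbb Z[\sqrt2,i]$, and let $H\cong\mathrm{SU}(1,1)$ be
the stabiliser of the first basis vector. The Galois conjugate form is
definite, so both $X$ and the orbit $Hz$ of $z=e\Gamma$ are compact. Take
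$a\in H$ with the exponents above. Its exponents along $H$ are $-2,0,2$,
and the transverse exponents have modulus at most $1$.

For $1<\tau<2$ and $z_n=z$, the set $E_n$ therefore lies within
$Ce^{(1-\tau)n}$ of $Hz$, and so $W_\tau\subset Hz$.
Lemma~\ref{lem:cover}, applied to $H$, gives
$\dimh W_\tau\le2/\tau<s_\tau$. Thus ``almost every'' cannot be replaced
by ``every'' in Theorem~\ref{thm:main}, even for compact $X$, and the
assumption on the exponents cannot be dropped from
Theorem~\ref{thm:every}.
\end{example}

\begin{example}\label{ex:product}
This example is modelled on \cite[Example~7.1]{HPWZ}. Let $T_1$ be the
time-one map of the geodesic flow of a closed oriented hyperbolic surface,
and let $T=T_1\times T_1^{10}$. The exponents are $-10,-1,0,0,1,10$, so
that $s_2=5$. The projection of $W_2$ to the first factor has dimension
zero by Lemma~\ref{lem:cover}. Hence $\dimh W_2\le3$ for all centres, and
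Theorem~\ref{thm:main} does not extend to arbitrary lattices in semisimple
groups.
\end{example}

\end{document}
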